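\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem{construction}[thm]{Construction}
\newtheorem{claim}{Claim}[section]
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\title{Graphs of thickness two have unbounded geometric thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We obtain two lower bounds for drawings of graphs in crossing-free layers:
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item For every \(t\), some union of two series-parallel graphs has geometric
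thickness greater than \(t\). This settles the case of thickness two, which was
left open when Eppstein separated thickness from geometric thickness.
\item The same graph needs more than \(t\) layers even if its edges may be drawn
as \(x\)-monotone curves, any two of which cross at most once.
\end{enumerate}
\end{abstract}

\section{Introduction}

The \defn{thickness} of a graph is the least number of planar graphs whose union
it is. Its \defn{geometric thickness} is the least \(t\) for which it has a
straight-line drawing\footnote{In all our drawings, vertices are distinct points
and no edge passes through a vertex other than its ends.} together with a
\(t\)-coloring of the edges in which no two edges of the same color cross. A
graph is \defn{series-parallel} if its treewidth is at most two. Such graphs are
planar.

Thickness goes back to Tutte~\cite{Tutte}, and its geometric version to
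Kainen~\cite{Kainen} and to Dillencourt, Eppstein and Hirschberg~\cite{DEH}. The
geometric thickness is always at least the thickness, and the basic problem is
to decide when it can be bounded from above as well. For work on this problem,
see~\cite{BMW,Duncan,DEK,Eppstein,JRRS}.

\subsection{Straight-line drawings}

By F\'ary's theorem~\cite{Fary}, graphs of thickness one have geometric
thickness one. In the other direction, Eppstein~\cite{Eppstein} proved that
graphs of thickness three can have arbitrarily large geometric thickness. This
leaves the question of whether graphs of thickness two have bounded geometric
thickness, which to our knowledge has been open since then. Our main result is
that they do not.

\begin{thm}\label{thm:main}
For every \(t\geq1\), there is a graph \(G\) of thickness two whose geometric
thickness is greater than \(t\). Moreover, \(G\) is \(4\)-degenerate and is the
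union of two series-parallel graphs.
\end{thm}

Thus geometric thickness is bounded on the graphs of thickness at most \(\theta\)
exactly when \(\theta=1\).

Several subclasses of the graphs of thickness two are known to behave better.
Duncan, Eppstein and Kobourov~\cite{DEK} showed that graphs of maximum degree
four have geometric thickness at most two. Jain, Ricker, Rollin and
Schulz~\cite{JRRS} showed that \(2\)-degenerate graphs have geometric thickness
at most four. For \(n\)-vertex graphs, Duncan~\cite{Duncan} proved the bound
\(O(\log n)\) for unions of two forests or of two outerplanar graphs, and gave a
simple proof of the bound \(O(\sqrt n)\) for all graphs of thickness two.
Theorem~\ref{thm:main} shows that the last bound cannot be replaced by a
constant. Our construction needs cycles in both layers, and does not decide the
following.

\begin{que}
Is the geometric thickness of a union of two forests bounded by an absolute
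constant?
\end{que}

\subsection{Monotone drawings}

Our proof uses little about straight lines. Call a drawing \defn{monotone} if
the vertices have distinct abscissas, every edge is the graph of a continuous
function on an interval, and any two edges have at most one common point other
than a common end. A \defn{\(t\)-layer drawing} is a monotone drawing with a
\(t\)-coloring of the edges such that edges of the same color meet only in common
ends.

\begin{thm}\label{thm:monotone}
For every \(t\geq1\), there is a \(4\)-degenerate union of two series-parallel
graphs that has no \(t\)-layer drawing.
\end{thm}

The method comes from recent work of Gishboliner and Li~\cite{GL} on ordered
Ramsey numbers. They build a degenerate graph whose vertices are sets and whose
edges are inclusions. They then apply Leeb's canonization theorem to an arbitrary
ordering of this graph, after which the position of a set is governed by one of
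its elements, its \emph{anchor}. Eppstein's example is also an inclusion graph,
between singletons and triples, and his proof is also Ramsey-theoretic.

We apply the method of~\cite{GL} to two kinds of orders at once: the
left-to-right order of the vertices, and a bottom-to-top order of the edges of
each color. The main observation is that the edges at a vertex can carry at most
two different anchors (Lemma~\ref{lem:labels}). This already rules out drawings
of Eppstein's graph, where three are needed. In our graph each vertex needs only
two, one for each planar layer, but the triangles in the layers determine which
two. We deduce that the abscissa of every vertex in a certain series-parallel
subgraph is prescribed, up to a small error. The prescribed abscissas zigzag
outwards, and this forces \(t+1\) families of edges to receive different colors.

Since we use Ramsey's theorem repeatedly, our graphs are very large.

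\begin{que}
How fast does the maximum geometric thickness of an \(n\)-vertex graph of
thickness two grow with \(n\)?
\end{que}

\paragraph*{AI Disclosure.} This paper, including its proofs, was written by an
AI system.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:monotone}}

Fix \(t\geq1\) and put \(d:=3t+5\). Order \([d]\) by listing the multiples of
three in decreasing order, followed by the other numbers in increasing order:
\[
  \cdots\lhd 9\lhd 6\lhd 3\lhd 1\lhd 2\lhd 4\lhd 5\lhd 7\lhd 8\lhd\cdots.
\]
A sequence \((c_1,\dots,c_i)\) in a linearly ordered set is \defn{admissible} if
\(c_j<c_{j'}\) whenever \(j\lhd j'\).

\begin{construction}\label{con:graph}
Let \(R\) and \(C\) be linearly ordered sets, whose elements we call \defn{row
indices} and \defn{column indices}. The graph \(G(R,C)\) has the following
vertices, and its edges are divided into \defn{row edges} and \defn{column
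edges}.
\begin{enumerate}
\item For \(r\in R\) and \(c\in C\) there are vertices \(a(r)\), \(b(c)\) and
\(v(r,c)\). The vertex \(v(r,c)\) is joined to \(a(r)\) by a row edge and to
\(b(c)\) by a column edge.
\item For \(2\leq i\leq d\), for \(r<s\) in \(R\) and for admissible
\((c_1,\dots,c_i)\) in \(C\), there is a vertex \(x_i=x_i(r,s;c_1,\dots,c_i)\).
Write \(x_0=a(r)\), \(x_1=v(r,c_1)\), and \(x_j=x_j(r,s;c_1,\dots,c_j)\) for
\(2\leq j<i\). Then \(x_i\) is joined to \(x_{i-1}\) and \(x_{i-2}\) by row
edges, and to \(b(c_i)\) and \(v(s,c_i)\) by column edges.
\item Symmetrically, for \(2\leq i\leq d\), for \(c<s\) in \(C\) and for
admissible \((r_1,\dots,r_i)\) in \(R\), there is a vertex
\(y_i=y_i(c,s;r_1,\dots,r_i)\). With \(y_0=b(c)\) and \(y_1=v(r_1,c)\), it is
joined to \(y_{i-1}\) and \(y_{i-2}\) by column edges, and to \(a(r_i)\) and
\(v(r_i,s)\) by row edges.
\end{enumerate}
\end{construction}

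\begin{lem}\label{lem:main}
The graphs of Construction~\ref{con:graph} have the following properties:
\begin{enumerate}
\item for finite \(R,C\), the graph \(G(R,C)\) is \(4\)-degenerate, and its row
edges and its column edges each form a series-parallel graph;
\item there is an integer \(M\) such that \(G([M],[M])\) has no \(t\)-layer
drawing.
\end{enumerate}
\end{lem}

Both theorems are immediate from this lemma.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:monotone}]
The graph \(G=G([M],[M])\) of Lemma~\ref{lem:main} proves
Theorem~\ref{thm:monotone}. Every straight-line drawing is monotone after a
suitable rotation, so the geometric thickness of \(G\) is greater than \(t\). In
particular \(G\) is not planar, and so its thickness is exactly two.
\end{proof}

It remains to prove Lemma~\ref{lem:main}. In the rest of this section we show
that a drawing as in Item~2 may be assumed to be very regular. We use Leeb's
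canonization theorem in the form given in~\cite{GL}; see~\cite[Theorem~1.2 and
Lemma~3.8]{RRSSS}. A \defn{lexicographic order} on a set of \(m\)-term sequences
is given by a priority order on the \(m\) positions and a sign for each position.
Two sequences are compared at the position of highest priority where they differ,
increasingly if its sign is \(+\) and decreasingly if it is \(-\).

\begin{thm}[Leeb]\label{thm:leeb}
For all \(m,N\geq1\), the following holds if \(M\) is large enough. Given any
linear order on \(\binom{[M]}{m}\), there is a set \(X\subseteq[M]\) of size
\(N\) such that the order induced on \(\binom{X}{m}\) is lexicographic, where
sets are viewed as increasing sequences.
\end{thm}

The \defn{span} of an edge in a monotone drawing is the open interval between the
abscissas of its ends. An edge \defn{spans} a vertex if its span contains the
abscissa of that vertex, in which case the vertex lies strictly above or strictly
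below the edge. Since two edges cross at most once, we have the following
property.
\begin{itemize}
\item[(\(*\))] Two edges cannot alternate: there are no three abscissas such that
one edge is strictly above the other at the first and the third, and strictly
below it at the second.
\end{itemize}

If two edges of the same color have intersecting spans, then one of them is below
the other on the whole intersection. The next lemma, which is well known for
segments (see Guibas and Yao~\cite{GY}), turns this relation into a linear order.

\begin{lem}\label{lem:acyclic}
In a \(t\)-layer drawing of a finite graph, the edges of each color can be
linearly ordered so that \(e\) precedes \(e'\) whenever their spans intersect and
\(e\) is below \(e'\).
\end{lem}

\begin{proof}
We need to show that the relation ``below'' has no cycle. Take a shortest cycle,
which has length at least three, and let \(e\) be an edge in it whose span ends
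first. The predecessor and the successor of \(e\) are both defined just before the
right end of \(e\), where the former is below the latter. So \(e\) can be removed
from the cycle, a contradiction.
\end{proof}

The \defn{type} of a vertex of \(G(R,C)\) is the symbol \(a\), \(b\), \(v\),
\(x_i\) or \(y_i\) in its name. Every edge joins a vertex, its \defn{child}, to one
of the two or four \defn{parents} listed for that vertex in
Construction~\ref{con:graph}. The \defn{type} of the edge records the type of the
child and which parent is used. An edge of a given type is determined by the
indices of its child, and these include the indices of its parent. Call a
\(t\)-layer drawing of \(G(R,C)\) \defn{canonical} if the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item Edges of the same type have the same color.
\item The left-to-right order of the vertices of each type is lexicographic in
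their indices.
\item Each edge type has a lexicographic order \(\prec\) such that, whenever
\(e\prec e'\), every end of \(e'\) spanned by \(e\) lies above \(e\), and every
end of \(e\) spanned by \(e'\) lies below \(e'\).
\item Whether one vertex is left of another, and whether a vertex is above an
edge spanning it, depends only on the two types, the relative order of the row
indices involved, and the relative order of the column indices involved.
\end{enumerate}

\begin{lem}\label{lem:canonical}
If \(G([M],[M])\) has a \(t\)-layer drawing for every \(M\), then \(G([N],[N])\)
has a canonical one for every \(N\).
\end{lem}

\begin{proof}
Take a drawing with \(M\) very large. Order the vertices from left to right.
Order the edges first by color, and within a color as in
Lemma~\ref{lem:acyclic}. Consider a type with \(p\) row indices and \(q\) column
indices. The vertices or edges of this type whose row indices are all smaller than
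their column indices correspond bijectively to the sets in \(\binom{[M]}{p+q}\),
because the relative order of the row indices, and that of the column indices, is
fixed by the type. Apply Theorem~\ref{thm:leeb} to each type in turn.

Next apply Ramsey's theorem to the colors of the edges of each type, and to the
answer to each question in (C4), once for each pair of types and each relative
order of the indices. The number of applications does not depend on \(M\), so we
can end with a set \(X\) of size \(2N\). Let \(R\) be the lower half of \(X\) and
\(C\) the upper half. The drawing of \(G(R,C)\) satisfies (C1), (C2) and (C4). It
satisfies (C3) because if \(e\) spans an end of \(e'\), then the two spans
intersect, and that end is on the same side of \(e\) as \(e'\) is.
\end{proof}

It is convenient to have a new index available between any two given ones. There
are only finitely many ways to specify the colors in (C1), the lexicographic
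orders in (C2) and (C3), and the answers in (C4). So in
Lemma~\ref{lem:canonical}, a single specification occurs for infinitely many
\(N\). It defines colors and the relations ``left of'' and ``above'' on the
infinite graph \(G(\Q,\Q)\), and each finite subgraph has an actual \(t\)-layer
drawing that realizes them. We call this a \defn{canonical drawing of
\(G(\Q,\Q)\)}. Every geometric deduction below involves finitely many vertices,
and is to be read in such a realization.

\section{Proof of Lemma~\ref{lem:main}}

For Item~1, add the vertices in the order \(a,b,v\), followed by the \(x_i\) and
\(y_i\) in increasing order of \(i\). Each vertex has at most four earlier
neighbors. In the graph of row edges, the earlier neighbors of a vertex form a
clique of size at most two, so this graph has treewidth at most two. The same
holds for the column edges.

Suppose that Item~2 fails, and fix a canonical drawing of \(G(\Q,\Q)\). The
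construction is symmetric in rows and columns, so we may assume that the column
index has the higher priority in the left-to-right order of the vertices
\(v(r,c)\). After reflecting the drawing if necessary,
\begin{equation}\label{eq:bands}
  c<c'\quad\Longrightarrow\quad v(r,c)\text{ is left of }v(r',c')
  \quad\text{for all }r,r'.
\end{equation}
We will not need the vertices \(y_i\) again.

A \defn{tuple} is a sequence \(S=(r,s,c_1,\dots,c_d)\) of rationals with \(r<s\)
and \((c_1,\dots,c_d)\) admissible. We refer to \(r,s,c_1,\dots,c_d\) as
\defn{coordinates}, and write \(r(S)\), \(c_j(S)\) and so on for their values. A
tuple determines vertices \(x_0(S),\dots,x_d(S)\) as in
Construction~\ref{con:graph}, as well as \(b_i(S):=b(c_i(S))\) and
\(v_i(S):=v(s(S),c_i(S))\). We regard \(x_i,b_i,v_i\) as vertex types, each
depending on some of the coordinates. The edge types that we use are, with the
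parent written first,
\[
  e_i=x_{i-1}x_i,\quad g_i=b_ix_i\quad(i\geq1),
  \qquad
  f_i=x_{i-2}x_i,\quad h_i=v_ix_i\quad(i\geq2).
\]

Suppose that some coordinates (possibly none) are \defn{fixed} at given values,
and call the others \defn{free}. We then consider only tuples with these values,
vertex types that depend on a free coordinate, and edge types between two such
vertex types. The \defn{anchor} of a type is its free coordinate of highest
priority in (C2) or (C3), and its \defn{sign} is the sign of that coordinate.
Thus, if an edge type \(e\) has anchor \(\beta\) and sign \(\eps\), then
\[
  \eps\beta(S)<\eps\beta(S')\quad\Longrightarrow\quad e(S)\prec e(S'),
\]
and similarly for vertex types.

Choose a \defn{box}: a set of tuples obtained by letting the free coordinates
range independently over small open intervals around the values of one tuple. The
intervals are so small that any two row coordinates, and any two column
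coordinates, have disjoint ranges. An edge type \(uz\) is \defn{long} if either
\(u(S)\) is left of \(z(S')\) for all \(S,S'\) in the box, or \(u(S)\) is right of
\(z(S')\) for all \(S,S'\) in the box. The \defn{label} of a long edge type is its
anchor. The label of any other edge type is the anchor of its parent.

\begin{lem}\label{lem:labels}
The following hold for any choice of fixed coordinates.
\begin{enumerate}[label=(\alph*)]
\item If the two ends of an edge type have different anchors, then it is long.
\item The label of an edge type is a coordinate on which its parent depends.
\item Let \(z\) be a vertex type. The edge types at \(z\) whose labels differ from
the anchor of \(z\) are long, and all of them have the same anchor and the same
sign. In particular, at most two labels occur at \(z\).
\end{enumerate}
\end{lem}

\begin{proof}
All tuples in this proof lie in the box.

(a) Let the ends \(u,z\) have anchors \(\alpha\neq\beta\). By symmetry, assume that
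\(u(S)\) is left of \(z(S')\) for some \(S,S'\), and let \(T,T'\) be arbitrary.
Move \(\alpha(S)\) and \(\alpha(S')\), keeping their relative order, until
\(u(S)\) is right of \(u(T)\). Independently, move \(\beta(S)\) and \(\beta(S')\)
in the same way until \(z(S')\) is left of \(z(T')\). By (C4), \(u(S)\) is still
left of \(z(S')\). Hence \(u(T)\) is left of \(z(T')\).

(b) Let \(e=uz\) be long, with parent \(u\), and suppose that \(u\) does not depend
on the anchor \(\beta\) of \(e\). Choose \(S_1,S_3\) that differ only in \(\beta\),
so that \(u(S_1)=u(S_3)\). Choose \(S_2\) with \(\beta(S_2)\) strictly between
\(\beta(S_1)\) and \(\beta(S_3)\). As the anchor of \(u\) is not \(\beta\), we can
also arrange that \(e(S_2)\) spans \(u(S_1)\). By (C3), this vertex is both above
and below \(e(S_2)\), which is absurd.

(c) By (a), an edge type at \(z\) that is not long is labeled by the anchor
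\(\alpha\) of \(z\). So suppose that \(e,e'\) are long edge types at \(z\), with
anchors \(\beta,\beta'\neq\alpha\) and signs \(\eps,\eps'\), and that
\((\beta,\eps)\neq(\beta',\eps')\). Then we can choose \(S_1,S_2,S_3\) such that
\(z(S_1),z(S_2),z(S_3)\) appear in this order from left to right, and
\[
  \eps\beta(S_2)>\eps\beta(S_1),\eps\beta(S_3),
  \qquad
  \eps'\beta'(S_2)<\eps'\beta'(S_1),\eps'\beta'(S_3).
\]
Since \(e\) is long, a suitable choice of \(\alpha(T)\) makes \(e(T)\) span all
three vertices. Choose \(\eps\beta(T)\) below \(\eps\beta(S_2)\) and above the
other two values. By (C3), \(e(T)\) passes below \(z(S_2)\) and above \(z(S_1)\)
and \(z(S_3)\). Likewise, some edge \(e'(T')\) passes above \(z(S_2)\) and below
the other two vertices. This contradicts (\(*\)).
\end{proof}

Say that \(x_i\), where \(i\geq1\), is \defn{aligned} if for every tuple \(S\) and
all \(\rho,c\), the vertex \(v(\rho,c)\) is left of \(x_i(S)\) when \(c<c_i(S)\),
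and right of it when \(c>c_i(S)\). By \eqref{eq:bands}, \(x_1\) is aligned. We
call \(c_i(S)\) the \defn{column} of an aligned vertex \(x_i(S)\). Aligned vertices
with different columns appear from left to right in the order of their columns,
because a vertex \(v(\rho,c)\) with an intermediate \(c\) separates them. In
particular, if \(x_i\) is aligned and \(c_i\) is free, then the anchor of \(x_i\)
is \(c_i\).

The next lemma transfers information about vertical position from one vertex type
to an adjacent one. Let \(E\) be an edge and \(I\) an open interval such that
\(E\) spans all aligned vertices with column in \(I\). Let \(\ell\) be a free
coordinate, \(\eps\) a sign and \(\lambda\in\Q\). We say that \(E\)
\defn{splits} an aligned type \(x_j\) (with respect to \(I,\ell,\eps,\lambda\)) if,
for every tuple \(S\) with \(c_j(S)\in I\), the vertex \(x_j(S)\) is above \(E\)
when \(\eps\ell(S)>\eps\lambda\), and below \(E\) when
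\(\eps\ell(S)<\eps\lambda\). Note that by (C3), if \(E=e(T)\) for an edge type
\(e\) with anchor \(\ell\) and sign \(\eps\), and \(\lambda=\ell(T)\), then \(E\)
splits each aligned end of \(e\).

\begin{lem}\label{lem:transfer}
Let \(x_j,x_{j'}\) be aligned types joined by an edge type \(e\) with anchor
\(\ell\) and sign \(\eps\). Suppose that \(c_j\), \(c_{j'}\) and all the column
coordinates between them in the order \(\lhd\) are free and different from
\(\ell\). If \(E\) splits \(x_{j'}\), then it splits \(x_j\).
\end{lem}

\begin{proof}
Let \(c:=c_j(S)\in I\), and assume that \(\eps\ell(S)>\eps\lambda\); the other case
is symmetric. We form tuples \(S_1,S_2\) from \(S\) by changing \(\ell\) slightly,
and by moving the column coordinates from \(c_j\) to \(c_{j'}\) to values in \(I\)
that are very close to \(c\). We can do this so that
\[
  \eps\lambda<\eps\ell(S_2)<\eps\ell(S_1)<\eps\ell(S)
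\]
and the sequence \(c_j(S_1),\,c_{j'}(S_2),\,c,\,c_{j'}(S_1)\) is strictly
monotone. Then \(e(S_1)\) spans \(x_{j'}(S_2)\) and \(x_j(S)\). By (C3), it passes
above the former and below the latter.

Since \(E\) splits \(x_{j'}\), both \(x_{j'}(S_2)\) and \(x_{j'}(S_1)\) are above
\(E\). Hence \(e(S_1)\) is above \(E\) at the abscissas of these two vertices. By
(\(*\)), it is not below \(E\) at the abscissa of \(x_j(S)\), which lies between
them. Therefore \(x_j(S)\) is above \(E\).
\end{proof}

We now come to the step where the column edges are used.

\begin{lem}\label{lem:aligned}
The types \(x_1,\dots,x_d\) are all aligned.
\end{lem}

\begin{proof}
In this proof all coordinates are free. The anchors of \(x_0\) and \(x_1\) are
\(r\) and \(c_1\), so by Lemma~\ref{lem:labels}(a),(b), the type \(e_1\) is long
with anchor \(r\). After reflecting the drawing in a horizontal line if necessary,
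its sign is \(+\). We show by induction on \(i\) that \(x_i\) is aligned and that
\(e_i\) is long, with anchor \(r\) and sign \(+\). Let \(i\geq2\), and assume this
for all smaller values.

\begin{claim}\label{claim:labels}
The type \(e_i\) is long, with anchor \(r\) and sign \(+\), and the label of
\(h_i\) is \(c_i\).
\end{claim}

\begin{proofclaim}
By Lemma~\ref{lem:labels}(b), the label of \(g_j\) is \(c_j\) for every \(j\). So
the two labels at \(x_{i-1}\) are \(r\) and \(c_{i-1}\), and the label of \(e_i\)
is one of them. At \(x_i\), the label \(c_i\) occurs, and by (b) the labels of
\(e_i\) and \(f_i\) differ from \(c_i\). By (c) they are therefore equal. The
parent \(x_{i-2}\) of \(f_i\) does not depend on \(c_{i-1}\), so this common label
is \(r\). Since the anchor of \(x_{i-1}\) is \(c_{i-1}\), applying (c) to
\(e_{i-1}\) and \(e_i\) gives the first assertion. Finally, the label of \(h_i\)
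lies in \(\{r,c_i\}\) by (c) and in \(\{s,c_i\}\) by (b).
\end{proofclaim}

Say that \(x_i\) \defn{passes \(c_j\) to the right} if \(x_i(S)\) is right of
\(v(\rho,c)\) for some \(S\), some \(\rho\) and some \(c>c_j(S)\). In this case the
following holds for \emph{every} tuple \(S\).
\begin{itemize}
\item[(\(\dagger\))] If \(c\) is smaller than all column coordinates of \(S\) that
exceed \(c_j(S)\), then \(x_i(S)\) is right of \(v(\rho,c)\) for all \(\rho\).
\end{itemize}
Indeed, by \eqref{eq:bands} we may lower the original \(c\) into the gap that
follows \(c_j(S)\), and then choose \(\rho\) arbitrarily. Now (\(\dagger\)) follows
from (C4) and \eqref{eq:bands}. Passing to the left is defined symmetrically, and
has the symmetric consequence.

Suppose that \(x_i\) is not aligned, so that it passes \(c_i\) in some direction.
The rest of the argument does not depend on the particular order \(\lhd\), so by
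left--right symmetry we may assume that \(x_i\) passes \(c_i\) to the right. By
(\(\dagger\)), the type \(h_i\) is then long, and so its anchor is \(c_i\). We
assume that its sign is \(-\).\footnote{If the sign is \(+\), exchange ``above''
and ``below'' in what follows, and choose \(\rho<r(T)<r(S)\).} Thus, among two
edges of type \(h_i\), the one with the smaller value of \(c_i\) is the higher one.

Fix a tuple \(S\), and fix \(c^*>c_i(S)\) such that \(x_i(S)\) is right of
\(v(\rho,c^*)\) for all \(\rho\). Put \(H:=h_i(S)\). Every \(v(\rho,c^*)\) is
spanned by \(H\), and is an end of an edge of type \(h_i\) with \(c_i=c^*\). So by
(C3),
\begin{equation}\label{eq:steep}
  H\text{ passes above }v(\rho,c^*)\text{ for every }\rho.
\end{equation}

\begin{claim}\label{claim:edge}
There are a tuple \(T\) with \(r(T)>s(S)\) and an open interval
\(I\supseteq[c_i(S),c^*]\) such that the edge \(E:=e_i(T)\) spans all aligned
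vertices with column in \(I\), and one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item \(E\) spans \(x_i(S)\);
\item \(H\) spans \(x_i(T)\), the vertex \(x_i(T)\) is the right end of \(E\), and
\(c_i(T)<c_i(S)\).
\end{enumerate}
\end{claim}

\begin{proofclaim}
The row coordinates of \(T\) can be chosen freely, so we only specify the column
coordinates. As \(e_i\) is long and \(x_{i-1}\) is aligned, \(x_i\) passes
\(c_{i-1}\) in some direction.

Suppose first that it does so to the left. Then \(x_i(S)\) is left of
\(x_{i-1}(S)\), and \(c^*<c_{i-1}(S)\). Choose \(T\) with
\(c_{i-1}(T)>c_{i-1}(S)\), and with all column coordinates below \(c_{i-1}(T)\)
smaller than \(c_i(S)\). Let \(I\) be the gap between column coordinates of \(T\)
whose upper end is \(c_{i-1}(T)\). By the mirror image of (\(\dagger\)), \(E\)
spans all aligned vertices with column in \(I\). These include \(v_i(S)\) and
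\(x_{i-1}(S)\), and \(x_i(S)\) lies between them. So (i) holds.

Now suppose that \(x_i\) passes \(c_{i-1}\) to the right. Choose \(T\) such that
\(c_{i-1}(T)\) and \(c_i(T)\) are smaller than \(c_i(S)\), and all column
coordinates exceeding both of them are larger than \(c^*\). Let \(I\) be the gap
between column coordinates of \(T\) whose lower end is
\(\max\{c_{i-1}(T),c_i(T)\}\). Since \(x_i\) passes both coordinates to the right,
(\(\dagger\)) shows that \(E\) spans all aligned vertices with column in \(I\), and
that its right end is \(x_i(T)\). Both \(x_i(S)\) and \(x_i(T)\) are right of
\(v_i(S)\), which is spanned by \(E\). So (i) holds if \(x_i(S)\) is left of
\(x_i(T)\), and (ii) holds otherwise.
\end{proofclaim}

By Claim~\ref{claim:labels}, the edge \(E\) splits \(x_{i-1}\) with respect to
\(I\), the coordinate \(r\), the sign \(+\) and the value \(r(T)\). Applying
Lemma~\ref{lem:transfer} to \(e_{i-1},\dots,e_2\) in turn, we find that \(E\)
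splits \(x_1\). In other words, for \(c\in I\), the vertex \(v(\rho,c)\) is above
\(E\) if \(\rho>r(T)\) and below \(E\) if \(\rho<r(T)\). Hence the left end
\(v_i(S)\) of \(H\) is below \(E\). Choosing \(\rho>r(T)\) in \eqref{eq:steep}, we
see that \(H\) is above \(E\) at the abscissa of \(v(\rho,c^*)\).

Further to the right, \(H\) is below \(E\) again. In case~(i), this happens at
\(x_i(S)\), which is below \(E\) by (C3), as \(r(S)<r(T)\). In case~(ii), it
happens at \(x_i(T)\), which is an end of \(h_i(T)\) and so is above \(H\) by (C3),
as \(c_i(T)<c_i(S)\). This contradicts (\(*\)), and so \(x_i\) is aligned.
\end{proof}

We can now finish the proof of Lemma~\ref{lem:main}. Recall that \(d=3(t+1)+2\).
Since there are only \(t\) colors, it suffices to prove the following.

\begin{claim}\label{claim:cross}
For \(1\leq k<m\leq t+1\), the edge types \(f_{3k+2}\) and \(f_{3m+2}\) have
different colors.
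\end{claim}

\begin{proofclaim}
Take any tuple \(T\), fix the coordinates \(r,s,c_1,\dots,c_{3k}\) at their values
in \(T\), and let the others be free. Put \(\ell:=c_{3k+1}\). By
Lemma~\ref{lem:aligned}, the anchor of \(x_j\) is \(c_j\) for all \(j>3k\). So by
Lemma~\ref{lem:labels}(a), all edge types between these vertex types are long.

We first show that all of these edge types have anchor \(\ell\) and a common sign
\(\eps\). The anchor of \(e_{3k+2}\) is \(\ell\), the only free coordinate of its
parent. Let \(\eps\) be its sign. Now let \(j\geq3k+3\), and assume the statement
for \(e_{j-1}\). By Lemma~\ref{lem:labels}(b), the anchors of \(e_j\) and \(f_j\)
differ from \(c_j\). By (c) applied at \(x_j\), the two types have the same anchor
and sign. This anchor is a coordinate of \(x_{j-2}\), so it is not \(c_{j-1}\).
Since also \(\ell\neq c_{j-1}\), (c) applied at \(x_{j-1}\) shows that \(e_j\) has
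the same anchor and sign as \(e_{j-1}\), as required.

Let \(E:=f_{3m+2}(T)\), whose ends are \(x_{3m}(T)\) and \(x_{3m+2}(T)\), and let
\(I:=(c_{3m}(T),c_{3m+2}(T))\). Then \(E\) splits \(x_{3m+2}\) with respect to
\(I\), \(\ell\), \(\eps\) and \(\ell(T)\). Consider the numbers
\[
  3k+2,\ 3k+4,\ 3k+5,\ 3k+7,\ \dots,\ 3m+2,
\]
that is, the non-multiples of three in this range. They are consecutive in the
order \(\lhd\), and successive ones differ by one or two, so the corresponding
vertex types are adjacent. Applying Lemma~\ref{lem:transfer} along this list from
the end, we find that \(E\) splits \(x_{3k+2}\).

Since \(3m\lhd3k\lhd3k+2\lhd3m+2\), both \(c_{3k}(T)\) and \(c_{3k+2}(T)\) lie in
\(I\). In particular, \(E\) spans \(x_{3k}(T)\). Let \(S\) be obtained from \(T\)
by slightly increasing or decreasing \(\ell\). This leaves \(x_{3k}\) unchanged.
As \(E\) splits \(x_{3k+2}\), one of the two choices puts \(x_{3k+2}(S)\) on the
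opposite side of \(E\) from \(x_{3k}(S)\). These two vertices are the ends of
\(f_{3k+2}(S)\), and both are spanned by \(E\). So \(f_{3k+2}(S)\) crosses
\(f_{3m+2}(T)\), and the claim follows from (C1).
\end{proofclaim}

The \(t+1\) edge types \(f_5,f_8,\dots,f_{3t+5}\) thus have pairwise different
colors. This contradiction proves Item~2 of Lemma~\ref{lem:main}. \qed

\begin{thebibliography}{99}

\bibitem{BMW}
J.~Bar\'at, J.~Matou\v{s}ek and D.~R. Wood.
Bounded-degree graphs have arbitrarily large geometric thickness.
\emph{Electron. J. Combin.} 13 (2006), R3.

\bibitem{DEH}
M.~B. Dillencourt, D.~Eppstein and D.~S. Hirschberg.
Geometric thickness of complete graphs.
\emph{J. Graph Algorithms Appl.} 4 (2000), 5--17.

\bibitem{Duncan}
C.~A. Duncan.
On graph thickness, geometric thickness, and separator theorems.
\emph{Comput. Geom.} 44 (2011), 95--99.

\bibitem{DEK}
C.~A. Duncan, D.~Eppstein and S.~G. Kobourov.
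The geometric thickness of low degree graphs.
In \emph{Proc. 20th Symposium on Computational Geometry} (2004), 340--346.

\bibitem{Eppstein}
D.~Eppstein.
Separating thickness from geometric thickness.
In \emph{Towards a Theory of Geometric Graphs}, Contemp. Math. 342,
Amer. Math. Soc. (2004), 75--86.

\bibitem{Fary}
I.~F\'ary.
On straight line representation of planar graphs.
\emph{Acta Sci. Math. (Szeged)} 11 (1948), 229--233.

\bibitem{GL}
L.~Gishboliner and X.~Li.
Upper bounds for ordered Ramsey numbers of forests and bounded-degree graphs.
arXiv:2609.38828 (2026).

\bibitem{GY}
L.~J. Guibas and F.~F. Yao.
On translating a set of rectangles.
In \emph{Proc. 12th ACM Symposium on Theory of Computing} (1980), 154--160.

\bibitem{JRRS}
R.~Jain, M.~Ricker, J.~Rollin and A.~Schulz.
On the geometric thickness of 2-degenerate graphs.
In \emph{Proc. 39th Symposium on Computational Geometry} (2023).

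\bibitem{Kainen}
P.~C. Kainen.
Thickness and coarseness of graphs.
\emph{Abh. Math. Sem. Univ. Hamburg} 39 (1973), 88--95.

\bibitem{RRSSS}
C.~Reiher, V.~R\"odl, M.~Sales, K.~Sames and M.~Schacht.
On quantitative aspects of a canonisation theorem for edge-orderings.
\emph{J. London Math. Soc.} 106 (2022), 2773--2803.

\bibitem{Tutte}
W.~T. Tutte.
The thickness of a graph.
\emph{Indag. Math.} 25 (1963), 567--577.

\end{thebibliography}

\end{document}
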